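\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,float,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\DeclareRobustCommand{\algname}[1]{\textnormal{\textsc{#1}}}
\setlist{itemsep=.2em}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\OPT}{\operatorname{OPT}}
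\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Transfer Bounds\\for Local Minimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transfer of a constant-round LOCAL approximation from a
hereditary source class to a locally nice target class of asymptotic
dimension $d$. For a uniform $\alpha$-approximation of an additive local
problem, Bonamy, Das, Gavoille, Picavet, Suomela, and Wesolek reach ratio
$\alpha(d+1)+1$ at a fixed scale $T_0$. Wawrzyniak reaches $\alpha+\eta$ by
using the control function of the target class at an argument of order
$\alpha d/\eta$. He asks whether the ratio can be improved at $T_0$, and
whether the loss caused by a cuttability parameter $\beta>1$ can be removed.

We give one algorithm that has ratio at most $\alpha(d+1)^{1/h}$ when the
control function is used at an argument of order $h$, for every $h\ge1$.
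If the uniformity radius is at least the verifier radius, then $h=1$ gives
ratio $\alpha(d+1)$ at $T_0$. We prove that no deterministic constant-round
algorithm can guarantee less. Ratio $\alpha+\eta$ needs only an argument of
order $\alpha\log(d+1)/\eta$. For every $h$, the loss in our ratio is optimal
up to an absolute constant factor, and up to a factor $1+o(1)$ as
$d\to\infty$. Among transfers that keep the source output on graphs without
errors, the algorithm is exactly optimal for every $h$.

We also remove the cuttability loss. For every finite $\beta$, an ordinary
$a$-approximation transfers with ratio $a+\eta$ in place of $a\beta+\eta$.
\end{abstract}

\section{Introduction}

A constant-round algorithm sees only a ball around each vertex. Its guarantee
on one graph class should therefore say something about graphs whose balls
belong to that class. A transfer theorem makes this precise. Its strength is
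measured by the loss in the approximation ratio and by the radius of the balls
that must be inspected. We determine how these two quantities depend on each
other.

The motivating example is minimum dominating set. It has no constant-round
constant-factor approximation in general graphs \cite{KMW16}, while in planar
graphs no ratio below seven is possible \cite{HLS14}. Amiri and Siebertz
\cite{AS26} obtained $7+\eps$ on planar graphs and on every fixed surface.
Picavet \cite{Pic26} obtained the same ratio by a method that extends to
bounded expansion, and Amiri, Siebertz, and Wawrzyniak \cite{ASW26} reached
exactly seven. These algorithms are built for domination and related covering
problems. A transfer theorem treats both the problem and the source algorithm
as black boxes.

Bonamy and coauthors \cite{BDG26,BDG26full} introduced the setting that we
use. The problem is additive and has a verifier of radius $\rho$. The source
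algorithm runs in $r$ rounds and is a \textbf{$k$-uniform}
$\alpha$-approximation, which means that its guarantee holds in every region
up to a buffer of width $k$. The target class has asymptotic dimension at most
$d$, witnessed by a control function $f$. A vertex is an \textbf{error} if its
ball of radius $T$ is outside the source class, and the target is
\textbf{locally nice} at scale $T$ if the errors form groups of bounded
diameter. Their Meta-Theorem~I gives ratio $\alpha(d+1)+1$ at the scale
\[
 T_0=f(2k+2\rho)+\max\{k+\rho,r\}.
\]
Wawrzyniak \cite{Waw26} gives ratio $\alpha+\eta$ for every $\eta>0$. His
scale exceeds $f(2M)+2M$, where $M$ has order $(k+\rho)\alpha d/\eta$ for
small $\eta$. In both papers, an ordinary $a$-approximation of a problem that
is cuttable with parameter $\beta$ enters with $\alpha=a\beta$. The two
questions in \cite[Section~8]{Waw26} ask for a better ratio at $T_0$ and for
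the removal of $\beta$.

\paragraph{Our results.}
Let $q=\rho+\max\{k,\rho\}$. For every integer $h\ge1$, our algorithm
\algname{Completion} works at the scale $T(h)=f((4h-2)q)+(4h-3)q$ and has
ratio
\[
 \alpha\,\Lambda_h(d+1)\le\alpha\,(d+1)^{1/h}
\]
(Theorem~\ref{thm:upper}). The constant $\Lambda_h(n)$ is the value of a finite
linear program, and $\Lambda_1(n)=n$. For $k\ge\rho$ we have $T(1)=T_0$, so the
ratio at the original scale drops to $\alpha(d+1)$. For ratio $\alpha+\eta$, the
dimension now enters the argument of $f$ only through $\log(d+1)$. The
algorithm allows vertex weights and takes as many rounds as Meta-Theorem~I
would take at the same scale.

Theorem~\ref{thm:lower} gives lower bounds. At $T_0$, no deterministic
constant-round algorithm can guarantee a ratio below $\alpha(d+1)$. In
particular, $\alpha+\eta$ is impossible at that scale. For every $h$, the ratio
$\alpha\Lambda_h(d+1)$ is the best possible for transfers that return the
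source output when there are no errors. All transfers mentioned above have
this property. For unrestricted algorithms and $d\ge2$ we prove the lower bound
$\alpha\Lambda_h(d)$, which differs by one unit of dimension. Together with a
separate example for $d=1$, this shows that the optimal loss is
$\Theta(\alpha((d+1)^{1/h}-1))$ for all $d$ and $h$. The leading constant
tends to one as $d$ grows.

Finally, Theorem~\ref{thm:cut} transfers an ordinary $a$-approximation with
ratio $a+\eta$ for every finite cuttability parameter.

The error test comes from \cite{BDG26}, and charging the source output to the
regions of a partition follows \cite{BDG26,Waw26}. Our repair differs from
theirs because it uses the retained vertices at no cost. Building a partition
of unity from a cover is standard in coarse geometry, see \cite{DG07}. A
logarithmic dependence on the multiplicity, obtained from exponential weights,
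appears in the padded decompositions of Conroy and Filtser \cite{CF25}. Our
treatment of identifiers in the lower bound is the Ramsey argument of
\cite{NS95,CHW08}.

\section{Model and definitions}\label{sec:model}

Graphs are finite, simple, and undirected. We write $N_G^a[W]$ for the set of
vertices within distance $a$ of $W$, and omit $G$ when it is clear. The
\textbf{weak diameter} of a set is the largest distance in $G$ between two of
its vertices. In the power $G^s$, distinct vertices are adjacent when their
distance in $G$ is at most $s$.

\subsection{The local model}

As in \cite{Waw26}, algorithms are deterministic LOCAL algorithms whose local
rules are computable and terminate on every input. Identifiers are arbitrary
distinct natural numbers, and the size of the graph is unknown. An
\textbf{instance} is a graph with identifiers, ports, and vertex and edge
labels. Induced subgraphs inherit these data.

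A vertex $v$ can learn $G[N^a[v]]$ in $a+1$ rounds. Conversely, the output of
an $r$-round algorithm at $v$ is a function of the rooted instance
$G[N^{r+1}[v]]$. This gives the following fact.

\begin{fact}\label{fact:views}
If $A$ runs in $r$ rounds and an induced subgraph $H$ of $G$ contains
$N_G^{r+1}[W]$, then $A(H)\cap W=A(G)\cap W$.
\end{fact}

\subsection{The problem and local uniformity}

A solution of our problem $\Pi$ is a vertex set $Y$. Each vertex label
specifies a cost $w(v)\in\mathbb N$, and we minimize
$w(Y)=\sum_{v\in Y}w(v)$. Unit costs give the setting of \cite{BDG26,Waw26}.
A computable verifier accepts or rejects $Y$ at each vertex, and $F_G(v,Y)$
denotes acceptance at $v$.

\begin{definition}\label{def:problem}
The problem is \textbf{$\rho$-local} if $F_G(v,Y)$ is determined by the rooted
instance $G[N^\rho[v]]$ and by $Y\cap N^\rho[v]$. It is \textbf{additive} if
enlarging $Y$ preserves $F_G(v,Y)$. A set is \textbf{feasible on} $W$ if every
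vertex of $W$ accepts it, and \textbf{feasible} if all vertices do. The least
cost of a set feasible on $W$ is $\OPT(G,W)$, and $\OPT(G)=\OPT(G,V(G))$.
\end{definition}

The next fact restates the two properties in the form that we use.

\begin{fact}\label{fact:local}
Let $\Pi$ be additive and $\rho$-local.
\begin{enumerate}
\item Let $H$ be an induced subgraph of $G$ containing $N_G^\rho[v]$. If
$Y\subseteq V(G)$ and $Y'\subseteq V(H)$ agree on $N_G^\rho[v]$, then
$F_G(v,Y)$ is equivalent to $F_H(v,Y')$.
\item If $F_G(v,Y)$ holds and $Y\cap N^\rho[v]\subseteq Y'$, then $F_G(v,Y')$
holds.
\end{enumerate}
\end{fact}

\begin{definition}\label{def:uniform}
An algorithm $A$ is a \textbf{$k$-uniform $\alpha$-approximation} on a class
$\C$ if, for all $G\in\C$, the set $A(G)$ is feasible and
\[
 w(A(G)\cap W)\le\alpha\OPT(G,N^k[W])\qquad\text{for all }W\subseteq V(G).
\]
A class is \textbf{hereditary} if it is closed under taking induced subgraphs.
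\end{definition}

\begin{remark}\label{rem:extended}
In \cite{Waw26} the verifier may also read the edges that leave $N^\rho[v]$.
Fact~\ref{fact:local}(a) then requires $N_G^{\rho+1}[v]\subseteq V(H)$. Our
transfer holds in that convention with test radius $T(h)+1$. It suffices to
replace $G[N^q[U]]$ by $G[N^{q+1}[U]]$ in Definition~\ref{def:safe} and in the
proofs of Lemmas~\ref{lem:safe} and~\ref{lem:charge}. The charged set remains
$Y\cap N^q[U]$. In Lemma~\ref{lem:cut} one replaces $\rho$ by $\rho+1$. The
lower bounds hold in both conventions.
\end{remark}

\subsection{The geometry of the target class}

\begin{definition}\label{def:control}
A nondecreasing function $f\colon\mathbb N\to\mathbb N$ is a
\textbf{$d$-dimensional control function} for $\D$ if the following holds for
all $G\in\D$ and $s\ge1$. The vertices of $G$ can be coloured with $d+1$
colours so that each monochromatic component of $G^s$ has weak diameter at
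most $f(s)$ in $G$.
\end{definition}

\begin{definition}\label{def:nice}
The \textbf{$T$-errors} of $G$ form the set
$X_T(G)=\{v:G[N^T[v]]\notin\C\}$. The instance is \textbf{$T$-locally
$\delta$-nice} if each component of $G[N^{2\rho}[X_T(G)]]$ has weak diameter
at most $\delta$.
\end{definition}

For hereditary $\C$, the set $X_T(G)$ grows with $T$. Niceness at one scale
therefore implies niceness at all smaller scales, with the same $\delta$.

\section{The transfer algorithm and its guarantee}\label{sec:algorithm}

\subsection{Assumptions}\label{sec:assumptions}

We fix an additive $\rho$-local problem and a hereditary class $\C$ with
decidable membership. The source algorithm $A$ runs in $r$ rounds and is a
$k$-uniform $\alpha$-approximation on $\C$, where $\alpha\ge1$ and $k\ge r+1$.
Every instance of the target class $\D$ has a feasible solution, and $f$ is a
$d$-dimensional control function for $\D$. We take $d\ge1$. For $d=0$, all
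connected components have diameter at most $f(1)$ and can be solved exactly.

\subsection{Parameters}

\begin{definition}\label{def:parameters}
For an integer $h\ge1$, let
\[
 q\coloneqq\rho+\max\{k,\rho\},\qquad s_h\coloneqq(4h-2)q,\qquad
 T(h)\coloneqq f(s_h)+(4h-3)q.
\]
\end{definition}

In Sections~\ref{sec:algorithm} and~\ref{sec:ratio} we fix $h$ and $G\in\D$,
and write $T=T(h)$ and $X=X_T(G)$. The ratio is given by the following finite
optimization problem. A vector of $K$ will record the rounded distances from a
vertex to the colour classes, and a vector of $K'$ will describe a ball.

\begin{definition}\label{def:lambda}
Let $n\ge2$, and index coordinates by $\Z_n$. Let $K$ consist of the vectors in
$\{0,\ldots,h\}^n$ with exactly one entry $0$. Let $K'$ consist of the vectors
in $\{1,\ldots,h\}^n$ with at least one entry $1$. For $x\in K$ and $y\in K'$,
write $x\sim y$ if $y_i-1\le x_i\le y_i$ for all $i$.

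A \textbf{profile} consists of functions $p_i\colon K\to[0,1]$, $i\in\Z_n$,
that sum to one and satisfy $p_i(x)=0$ whenever $x_i=h$. Its \textbf{overlap}
is
\[
 \max_{y\in K'}\ \sum_i\ \max_{x\sim y}p_i(x).
\]
We denote the least overlap of a profile by $\Lambda_h(n)$.
\end{definition}

The minimum exists by compactness.

\subsection{\algname{Completion}}

\begin{algorithm}[H]
\caption{Algorithm $B$ (\algname{Completion}).}
\begin{algorithmic}[1]
\State Determine the error set $X$, run $A$ on $G$, and put
$S\gets A(G)\setminus X$.
\State For each component $H$ of $G[N^{2\rho}[X]]$, find a cheapest set
$C_H\subseteq H$ such that $S\cup C_H$ is feasible on $H\cap N^\rho[X]$.
Break ties lexicographically by identifiers.
\State Return $B(G)\gets S\cup\bigcup_H C_H$.
\end{algorithmic}
\end{algorithm}

We call the sets $H$ the \textbf{zones}. The algorithms of \cite{Waw26} choose
a repair that satisfies the rejected constraints on its own. Here $C_H$ only
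has to complete $S$. Consequently, we may compare $B(G)$ with any solution that
contains $S$, including solutions that reuse source choices inside $X$.

\subsection{Correctness of \algname{Completion}}

\begin{definition}\label{def:safe}
A set $U\subseteq V(G)$ is \textbf{safe} if $G[N^q[U]]\in\C$.
\end{definition}

\begin{fact}\label{fact:safe}
Subsets of safe sets are safe. A set of weak diameter at most $T-q$ that is not
contained in $X$ is safe.
\end{fact}
\begin{proof}
Both claims follow from heredity. For the second, a vertex
$u\in U\setminus X$ satisfies $N^q[U]\subseteq N^T[u]$ and
$G[N^T[u]]\in\C$.
\end{proof}

\begin{lemma}\label{lem:safe}
The set $A(G)$ is feasible on every safe set.
\end{lemma}
\begin{proof}
Let $U$ be safe, $v\in U$, and $H=G[N^q[U]]$. Since $H\in\C$, we have
$F_H(v,A(H))$. Since $q\ge\rho+r+1$, Fact~\ref{fact:views} shows that $A(H)$
and $A(G)$ agree on $N^\rho[v]$. Fact~\ref{fact:local}(a) gives $F_G(v,A(G))$.
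\end{proof}

\begin{lemma}\label{lem:feasible}
For every zone $H$ and $v\in H\cap N^\rho[X]$, we have $N^\rho[v]\subseteq H$.
The sets $C_H$ exist, and $B(G)$ is feasible.
\end{lemma}
\begin{proof}
The ball $N^\rho[v]$ is connected and lies in $N^{2\rho}[X]$, so it lies in
$H$. The instance has a feasible solution, so by Fact~\ref{fact:local}(b) the
set $H$ itself is a candidate for $C_H$. By additivity, $B(G)$ is feasible on
$N^\rho[X]$. If $v\notin N^\rho[X]$, then $\{v\}$ is safe and $v$ accepts
$A(G)$. Moreover, $A(G)\cap N^\rho[v]\subseteq S$, so $v$ accepts $B(G)$.
\end{proof}

\section{Approximation ratio of \algname{Completion}}\label{sec:ratio}

We first split the vertices fractionally among sets of small diameter. We then
build a family of comparison solutions from this partition and average their
costs. The algorithm computes none of these objects.

\subsection{Constructing the fractional partition}

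\begin{lemma}\label{lem:profile}
We have $\Lambda_h(n)\le n^{1/h}$.
\end{lemma}
\begin{proof}
Let $\gamma=n^{1/h}$ and $g(t)=\gamma^{h-t}-1$, so that $g(0)=n-1$ and
$g(h)=0$. Then $p_i(x)=g(x_i)/\sum_l g(x_l)$ defines a profile. Fix $y\in K'$
and put $m_i=g(y_i-1)$.

Consider $x\sim y$, and let $j$ be the position of its zero. Then $y_j=1$, so
$m_j=g(x_j)=n-1$. For every $i$ we have $g(x_i)\le m_i$ and
$m_i+1\le\gamma(g(x_i)+1)$. There are exactly $n-1$ indices other than $j$,
and hence
\[
 \sum_i m_i=\sum_{i\ne j}(m_i+1)
 \le\gamma\sum_{i\ne j}\bigl(g(x_i)+1\bigr)=\gamma\sum_i g(x_i).
\]
Thus $p_i(x)\le\gamma m_i/\sum_l m_l$ for all $x\sim y$. These bounds sum to
$\gamma$.
\end{proof}

For a function $\varphi$ on $V(G)$, write
$\widehat\varphi(u)=\max\{\varphi(v):v\in N^q[u]\}$.

\begin{lemma}\label{lem:partition}
There is a finite family of functions $\varphi_Q\colon V(G)\to[0,1]$ that sum
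to one, have supports of weak diameter at most $T-q$, and satisfy
\[
 \sum_Q\widehat\varphi_Q(u)\le\Lambda_h(d+1)\qquad\text{for all }u\in V(G).
\]
\end{lemma}
\begin{proof}
Put $n=d+1$. Take the colouring of Definition~\ref{def:control} at scale $s_h$,
with colour classes $V_i$, and a profile $p$ of least overlap. Define
$x(v)\in K$ by
\[
 x(v)_i=\min\bigl\{h,\lceil\dist(v,V_i)/(2q)\rceil\bigr\}.
\]
For a monochromatic component $Q$ of $G^{s_h}$ with colour $i$, let
$\varphi_Q(v)=p_i(x(v))$ if $v\in N^{2q(h-1)}[Q]$, and $\varphi_Q(v)=0$
otherwise. Its support has weak diameter at most $f(s_h)+4q(h-1)=T-q$.

Distinct components of one colour are at distance greater than
$s_h=4q(h-1)+2q$. A ball of radius $q$ therefore meets $N^{2q(h-1)}[Q]$ for at
most one $Q$ of each colour. If $p_i(x(v))>0$, then $x(v)_i\le h-1$, so $v$
lies in exactly one such set of colour $i$. Hence the functions sum to one.

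Fix $u$. On $N^q[u]$, any two values of $x(v)_i$ differ by at most one. Let
$y_i$ be the larger of $1$ and their maximum. For the colour $i$ of $u$ we have
$y_i=1$, so $y\in K'$. Also $x(v)\sim y$ for every $v\in N^q[u]$. It follows
that
$\sum_Q\widehat\varphi_Q(u)\le\sum_i\max_{x\sim y}p_i(x)\le\Lambda_h(n)$.
\end{proof}

\subsection{Bounding the source cost on a safe set}

\begin{lemma}\label{lem:charge}
If $U$ is safe and $Y$ is feasible on $N^k[U]$, then
$w(A(G)\cap U)\le\alpha\,w(Y\cap N^q[U])$.
\end{lemma}
\begin{proof}
Let $H=G[N^q[U]]\in\C$. By Fact~\ref{fact:views}, $A(H)\cap U=A(G)\cap U$.
Every $v\in N_H^k[U]$ lies in $N_G^k[U]$ and has
$N_G^\rho[v]\subseteq N_G^q[U]$. By Fact~\ref{fact:local}(a), the set
$Y\cap N_G^q[U]$ is feasible on $N_H^k[U]$ in $H$. The claim is now the
uniform guarantee of $A$ in $H$.
\end{proof}

\subsection{Total cost}

\begin{lemma}\label{lem:total}
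Suppose that each zone is contained in $U$ or disjoint from $U$, and that $Y$
is feasible on $N^k[U]$. Then $w(B(G)\cap U)\le\alpha\Lambda_h(d+1)\,w(Y)$.
\end{lemma}
\begin{proof}
Take the functions of Lemma~\ref{lem:partition}. Call $Q$ \textbf{bad} if the
support of $\varphi_Q$ lies in $X$, and \textbf{good} otherwise. Good supports
are safe by Fact~\ref{fact:safe}. Let $b=\sum_{Q\text{ bad}}\varphi_Q$. For
$0<\theta<1$, define
\[
 R_\theta=\{v:b(v)>\theta\},\qquad
 Y_\theta=\bigl(A(G)\setminus R_\theta\bigr)\cup
 \bigl(Y\cap N^{2\rho}[R_\theta]\bigr).
\]
Since $R_\theta\subseteq X$, we have $S\subseteq Y_\theta$.

\paragraph{Step 1.} We show that $Y_\theta$ is feasible on $U$. Let $v\in U$.
If $v\in N^\rho[R_\theta]$, then $Y\cap N^\rho[v]\subseteq Y_\theta$, and
Fact~\ref{fact:local}(b) applies to $Y$. Otherwise $b(v)<1$, so $v$ lies in a
good support and accepts $A(G)$ by Lemma~\ref{lem:safe}. In this case
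$A(G)\cap N^\rho[v]\subseteq Y_\theta$, and the same fact applies to $A(G)$.

\paragraph{Step 2.} Let $H\subseteq U$ be a zone. By Step~1 and the first claim
of Lemma~\ref{lem:feasible}, the set $(Y_\theta\cap H)\setminus S$ is a
candidate for $C_H$. The zones are disjoint, so
\[
 w(B(G)\cap U)\le w(S\cap U)+
 \sum_{H\subseteq U}w\bigl((Y_\theta\cap H)\setminus S\bigr)
 \le w(Y_\theta\cap U).
\]
Integrating over $\theta$ gives
\begin{equation}\label{eq:average}
 w(B(G)\cap U)\le\sum_{v\in A(G)\cap U}w(v)\bigl(1-b(v)\bigr)
 +\sum_{y\in Y}w(y)\max_{v\in N^{2\rho}[y]}b(v).
\end{equation}

\paragraph{Step 3.} We have $1-b=\sum_{Q\text{ good}}\varphi_Q$. For good $Q$,
the sets $U_\theta=\{v\in U:\varphi_Q(v)>\theta\}$ are safe.
Lemma~\ref{lem:charge} yields
\[
 \sum_{v\in A(G)\cap U}w(v)\varphi_Q(v)
 =\int_0^1w(A(G)\cap U_\theta)\,d\theta
 \le\alpha\int_0^1w(Y\cap N^q[U_\theta])\,d\theta
 \le\alpha\sum_{y\in Y}w(y)\widehat\varphi_Q(y).
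\]
Since $2\rho\le q$, the maximum in \eqref{eq:average} is at most
$\sum_{Q\text{ bad}}\widehat\varphi_Q(y)$. As $\alpha\ge1$, the right side of
\eqref{eq:average} is at most
$\alpha\sum_{y\in Y}w(y)\sum_Q\widehat\varphi_Q(y)$. Lemma~\ref{lem:partition}
completes the proof.
\end{proof}

The repair is paid for by the part of the overlap that belongs to bad supports.
This is why the ratio has no additive term.

\section{Analysis of hard instances}\label{sec:hard}

The construction has three parts. Duality provides weights on $K$ and $K'$. We
glue many copies of these sets into a template whose small subsets expand by a
factor close to $\Lambda_h(n)$. We then stack copies of the template in a
cycle, so that a constant-round algorithm cannot avoid an expensive solution.

\subsection{Weights that certify the overlap}

\begin{definition}\label{def:balanced}
A set $W\subseteq K$ is \textbf{low} if there is an index $i$ such that
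$x_i<h$ for all $x\in W$. Let $N(W)=\{y\in K':x\sim y\text{ for some }x\in W\}$.
Nonnegative weights $\mu$ on $K$ and $\nu$ on $K'$ are \textbf{balanced} if
$\mu(W)\le\nu(N(W))$ for every low set $W$.
\end{definition}

\begin{lemma}\label{lem:dual}
The maximum of $\mu(K)/\nu(K')$ over balanced weights with $\nu\ne0$ equals
$\Lambda_h(n)$.
\end{lemma}
\begin{proof}
For a profile of least overlap, each set $\{x:p_i(x)>\theta\}$ with $\theta>0$
is low. Integrating the balance inequalities over $\theta$ and summing over $i$
gives
\[
 \mu(K)\le\sum_y\nu(y)\sum_i\max_{x\sim y}p_i(x)\le\Lambda_h(n)\,\nu(K').
\]
Conversely, let $\lambda$ be the maximum of $\mu(K)$ over balanced weights with
$\nu(K')\le1$. Linear programming duality gives numbers $c_W\ge0$, one for each
low set, with $\sum_{W\ni x}c_W\ge1$ for all $x$ and
$\sum_{W:\,y\in N(W)}c_W\le\lambda$ for all $y$. Assign to each low set an index
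that witnesses it. Let $\widetilde p_i(x)$ be the sum of $c_W$ over the sets of
index $i$ that contain $x$. Dividing by $\sum_i\widetilde p_i(x)\ge1$ gives a
profile of overlap at most $\lambda$.
\end{proof}

Explicit weights show that Lemma~\ref{lem:profile} is nearly tight. We give
them in Appendix~\ref{app:estimates}.

\begin{lemma}\label{lem:estimates}
For $n\ge2$, we have $\Lambda_1(n)=n$ and
$\Lambda_h(n)-1\ge\frac14(n^{1/h}-1)$. As $n\to\infty$, we have
$\Lambda_h(n)-1\ge(1-o(1))(n^{1/h}-1)$ uniformly in $h$.
\end{lemma}

\subsection{Constructing the template}

\begin{definition}\label{def:torus}
Let $P\ge2n$ be a multiple of $n$, and let $\Omega=\Z_P^M$. The distance of two
points of $\Omega$ is the largest cyclic distance in a coordinate. For
$i\in\Z_n$, let $E_i$ be the matching of the cycle $\Z_P$ formed by the edges
$\{c,c+1\}$ with $c\equiv i\pmod n$. Two points lie in the same
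\textbf{$i$-panel} if in every coordinate they are equal or matched by $E_i$.
They lie in the same \textbf{$j$-box} if in every coordinate they belong to the
same component of the cycle with $E_j$ removed. For $\Omega'\subseteq\Omega$,
let $[\Omega']_i$ be the union of the $i$-panels that meet $\Omega'$.
\end{definition}

\begin{fact}\label{fact:box}
For $i\ne j$, every $i$-panel lies in one $j$-box. Any two points of a $j$-box
are joined by at most $2(n-1)$ moves, each within a panel.
\end{fact}
\begin{proof}
The first claim holds because $E_i$ is disjoint from $E_j$. For the second,
moves of types $j+1,\ldots,j+n-1$, in this order, can bring every coordinate to
the upper end of its component.
\end{proof}

\begin{lemma}\label{lem:escape}
For all $C\ge1$ and $L\in\mathbb N$, one can choose $P$ and $M$ so that every
$\Omega'\subseteq\Omega$ of diameter at most $L$ satisfies
$\sum_i|[\Omega']_i|\ge C|\Omega'|$.
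\end{lemma}
\begin{proof}
Take $P\ge2L+2$, put $t_0=L+n$, and choose $M$ with
$(1-2^{-t_0})^M<C^{-t_0}$. Suppose that $\Omega'$ violates the claim. As long as
some panel $\pi$ contains at least one and at most $|\pi|/C$ points of the
current set, delete these points. Each panel is used at most once, so at most
$\sum_i|[\Omega']_i|/C<|\Omega'|$ points are deleted. The remaining set
$\Omega''$ is nonempty and has density greater than $1/C$ in every panel that
it meets.

Start at a point of $\Omega''$. At steps $t=0,\ldots,t_0-1$, move to a uniformly
random point of the current panel of type $t\bmod n$. The walk stays in
$\Omega''$ with probability at least $C^{-t_0}$.

The coordinates of the walk are independent. A coordinate that starts at $c$
may wait until the first step $t\equiv c\pmod n$, advance in $L+1$ consecutive
steps, and then wait until the end. This has probability at least $2^{-t_0}$.
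Hence the walk ends within distance $L$ of its start with probability at most
$(1-2^{-t_0})^M$. As $\Omega''$ has diameter at most $L$, this contradicts the
choice of $M$.
\end{proof}

\begin{lemma}\label{lem:template}
Let $n\ge2$, $h\ge1$, $0<\lambda<\Lambda_h(n)$, and $L\in\mathbb N$. There is a
finite connected bipartite graph $J$, with a side $I$ of \textbf{items} and a
side $O$ of \textbf{hubs}, that has the following properties. Items have
positive integer weights $\mu$ and hubs have positive integer weights $\nu$.
The items are partitioned into \textbf{blocks}, each with a colour in $\Z_n$.
\begin{enumerate}
\item $\mu(I)>\lambda\nu(O)$.
\item $\mu(W)\le\nu(N_J(W))$ for every $W\subseteq I$ of weak diameter at most
$L$ in $J$.
\item Each block has weak diameter at most $8nh$. Distinct blocks of the same
colour are at distance at least $4h+2$.
\item If $h=1$, then every hub is either \textbf{inner}, with all neighbours in
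one block, or \textbf{rainbow}, with exactly one neighbour of each colour. Each
item has exactly one rainbow neighbour.
\end{enumerate}
\end{lemma}
\begin{proof}
Take balanced weights $\mu_0,\nu_0$ of ratio $\Lambda_h(n)$. Adding a small
$\xi>0$ to each value of $\mu_0$ and $|K|\xi$ to each value of $\nu_0$
preserves balance. We may thus assume that all values are positive and that
\[
 \mu_0(K)>\lambda\bigl(\nu_0(K')+\eps_0n|K|\bigr)
\]
for some $\eps_0>0$. Apply Lemma~\ref{lem:escape} with
$C=\max\{1,\mu_0(K)/\eps_0\}$.

The items are the pairs $(x,\omega)\in K\times\Omega$, with weight $\mu_0(x)$.
There are two kinds of hubs. A \textbf{main hub}
$(y,\omega)\in K'\times\Omega$ has weight $\nu_0(y)$ and is adjacent to the
items $(x,\omega)$ with $x\sim y$. For every $x\in K$, every $i$ with $x_i=h$,
and every $i$-panel $\pi$, there is a \textbf{token} $(x,i,\pi)$ of type $i$.
It has weight $\eps_0|\pi|$ and is adjacent to the items $(x,\omega)$ with
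$\omega\in\pi$. The tokens weigh at most $\eps_0n|K||\Omega|$ in total, which
proves (a).

For (b), let $W_\omega=\{x:(x,\omega)\in W\}$, and let $\Omega'$ consist of the
points $\omega$ for which $W_\omega$ is not low. Items with
$\omega\notin\Omega'$ are paid for by their main hubs, by balance. The
remaining items weigh at most $\mu_0(K)|\Omega'|$. If an $i$-panel $\pi$ meets
$\Omega'$, then some token $(x,i,\pi)$ is adjacent to $W$. Since $\Omega'$ has
diameter at most $L$, the tokens adjacent to $W$ weigh at least
\[
 \eps_0\sum_i|[\Omega']_i|\ge\eps_0C|\Omega'|\ge\mu_0(K)|\Omega'|.
\]

For (c), a block of colour $j$ consists of the items $(x,\omega)$ with $x_j=0$
and $\omega$ in a given $j$-box. Through one main hub we can lower by one every
entry of $x$ that exceeds $1$. After $h-1$ such steps, the item is adjacent to
the hub $((1,\ldots,1),\omega)$. So items with the same $\omega$ are at
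distance at most $4h-2$. A move within an $i$-panel therefore costs at most
$4h$, by going to an item with $x_i=h$ and crossing a token. This shows that
$J$ is connected, and Fact~\ref{fact:box} gives the bound $8nh$.

A path between distinct blocks of colour $j$ must change the $j$-box. By
Fact~\ref{fact:box} it crosses a token of type $j$, whose neighbours have
$x_j=h$. Crossing any hub changes $x_j$ by at most one. The path thus has
length at least $2h+2+2h$.

If $h=1$, then $K'=\{(1,\ldots,1)\}$ and the main hubs are rainbow. A token
adjacent to items of colour $j$ has type $i\ne j$, so it is inner. This proves
(d). Finally, multiply all weights by a large number, round $\mu$ down, and
round $\nu$ up. Properties (a) and (b) are preserved.
\end{proof}

\subsection{The problem and the layered instances}

We fix a rational $\alpha\ge1$ and use unit costs.

\begin{definition}\label{def:hard-problem}
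In the problem $\Pi^*$, each vertex is labelled as a \textbf{site}, a
\textbf{test}, or a \textbf{plain} vertex. Sites and tests have a positive
integer \textbf{demand}, and edges are labelled with natural numbers.
\begin{itemize}
\item A site accepts $Y$ if it belongs to $Y$ or its degree is at least its
demand.
\item A test accepts $Y$ if all adjacent sites belong to $Y$. It also accepts
if, for some $j\ge1$, the number of vertices of $Y$ joined to it by edges
labelled $j$ is at least its demand.
\item A plain vertex always accepts.
\end{itemize}
The algorithm $A^*$ selects all sites. The class $\C_\alpha$ consists of the
instances in which every induced subgraph $H$ satisfies
$|A^*(H)\cap W|\le\alpha\OPT(H,N_H^1[W])$ for all $W\subseteq V(H)$.
\end{definition}

The problem is additive and $1$-local. The algorithm $A^*$ takes zero rounds
and is always feasible. The class $\C_\alpha$ is hereditary, decidable, and
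closed under disjoint unions. Thus the source assumptions hold with $r=0$ and
$k=\rho=1$. In particular, $q=2$ and $s_h=8h-4$.

\begin{definition}\label{def:layered}
Let $J$ be a connected bipartite graph on items and hubs, with weights scaled
so that $\alpha\mu$ and $\nu$ are positive integers. Let $\Delta\ge2$,
$m>\Delta$, and $0\in\Sigma\subseteq\{0,\ldots,\Delta\}$. The instance $G_m$ has
layers $t\in\Z_m$. Layer $t$ contains the following vertices.
\begin{itemize}
\item For each item $x$, a set $\sS(x,t)$ of $\alpha\mu(x)$ sites and a set
$\sR(x,t)$ of $\alpha\mu(x)$ plain vertices, called \textbf{relays}.
\item For each hub $y$, a set $\sU(y,t)$ of $\nu(y)$ plain vertices.
\item For each item $x$, a \textbf{relay test} of demand $\alpha\mu(x)$. It is
joined to $\sS(x,t)$ by edges labelled $0$, and to $\sR(x,t+j-1)$ by edges
labelled $j$, for $1\le j\le\Delta$.
\item For each edge $xy$ of $J$ and each $\sigma\in\Sigma$, a \textbf{hub test}
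of demand $\nu(y)$. It is joined to $\sS(x,t)$ by edges labelled $0$, and to
$\sU(y,t+\sigma)$ by edges labelled $1$. We say that $(y,t+\sigma)$ is
\textbf{linked} to $(x,t)$.
\end{itemize}
The demand of each site is its degree. The instance $G^\circ$ is built in the
same way with one layer, $\Sigma=\{0\}$, and no relays or relay tests.
\end{definition}

A pair $(x,t)$ is an \textbf{owner} of a vertex $v$ if $v$ is within distance
two of every site in $\sS(x,t)$. Each vertex has an owner in its own layer, and
all its owners are at most $\Delta$ layers away. We write $|t-t'|$ for the
cyclic distance between layers.

\begin{fact}\label{fact:distances}
Every edge joins layers at most $\Delta$ apart. Vertices with owners $(x,t)$
and $(x',t')$ are at distance at most $2\dist_J(x,x')+4|t-t'|+4$. Sites of
items $x$ and $x'$ are at distance at least $2\dist_J(x,x')$.
\end{fact}
\begin{proof}
The first claim holds by construction. An edge of $J$ corresponds to a path of
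length two through a hub test. Sites of one item in consecutive layers are
joined by a path of length four through a relay. This gives the upper bound.
For the lower bound, project onto the graph obtained by subdividing each edge
of $J$ once. Send the sites, relays, and relay tests of $x$ to $x$, the sets
$\sU(y,t)$ to $y$, and hub tests to subdivision vertices. The projection does
not increase distances.
\end{proof}

\begin{lemma}\label{lem:source}
Let $H$ be an induced subgraph of $G_m$ or $G^\circ$. Suppose that, for every
set $\mathcal P$ of pairs $(x,t)$ with $\sS(x,t)\cap V(H)\ne\varnothing$, the
pairs linked to $\mathcal P$ have total $\nu$-weight at least
$\mu(\mathcal P)$. Then $H\in\C_\alpha$.
\end{lemma}
\begin{proof}
The assumption passes to induced subgraphs, so it suffices to check the
inequality for $H$. Removing from $W$ the vertices that are not sites keeps the
left side and does not increase the right side. So let $W$ consist of sites,
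and let $Y$ be feasible on $N_H^1[W]$.

Let $\mathcal P$ consist of the pairs $(x,t)$ for which $\sS(x,t)$ contains a
vertex $v\in W\setminus Y$. Such a vertex accepts $Y$, so it has all its
original neighbours in $H$. Each adjacent hub test also accepts $Y$, although
$v\notin Y$. Hence $\sU(y,t')\subseteq Y$ for every pair $(y,t')$ linked to
$\mathcal P$. These sets are disjoint from $W$, so
$|W\setminus Y|\le\alpha\mu(\mathcal P)\le\alpha|Y\setminus W|$. Adding
$|W\cap Y|$ gives $|W|\le\alpha|Y|$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
Suppose that a class contains $G_m$, with all identifiers and ports, for
infinitely many multiples $m$ of $\Delta$. Every deterministic constant-round
algorithm for $\Pi^*$ on this class has ratio at least
\[
 \frac{\alpha}{\nu(O)/\mu(I)+\alpha/\Delta}.
\]
\end{lemma}
\begin{proof}
Selecting all sets $\sU(y,t)$ and all relays in layers divisible by $\Delta$ is
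feasible. Hence $\OPT(G_m)\le m(\nu(O)+\alpha\mu(I)/\Delta)$.

Let the algorithm take $R$ rounds. Put $g=(R+1)\Delta$ and take
$m\ge2g+\Delta$. Number the vertices of each layer $0,\ldots,u-1$, choosing
this numbering and the ports to be invariant under rotation of the layers. For
integers $0\le a_0<\cdots<a_{m-1}$, give vertex $i$ of layer $t$ the identifier
$ua_t+i$. For $g\le t<m-g$, the output on layer $t$ is a subset of
$\{0,\ldots,u-1\}$. It is a function of $a_{t-g},\ldots,a_{t+g}$, and the
function does not depend on $t$. By Ramsey's theorem, we can choose the $a_t$
so that all these layers have the same output.

The relay test of an item $x$ in layer $g$ sees only such layers. It accepts,
so the common output contains all sites of $x$ or all relays of $x$. The
algorithm therefore selects at least $(m-2g)\alpha\mu(I)$ vertices. Let $m$
tend to infinity.
\end{proof}

\subsection{Colouring the layered instances}

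\begin{fact}\label{fact:arcs}
For every $s\ge1$, the graph $G_m$ has a $2$-colouring in which each
monochromatic component of $G_m^s$ lies within $2s\Delta$ consecutive layers.
\end{fact}
\begin{proof}
If $m<2s\Delta$, use one colour. Otherwise split $\Z_m$ into an even number of
arcs with between $s\Delta$ and $2s\Delta$ layers each, and alternate the
colours. A path of length $s$ cannot jump over an arc.
\end{proof}

At the scale $s_h$, we need a diameter bound that does not depend on the size
of the template. The cyclic direction costs one more colour in general. For
$h=1$, we save this colour by recolouring all blocks at the same time.

\begin{lemma}\label{lem:colour}
Let $J$ be given by Lemma~\ref{lem:template}, and let $\Sigma=\{0\}$. Put
$s=s_h$ and $\ell=(s+2)\Delta$, and let $m$ be a multiple of $2n\ell$. In each
case below, there is a colouring whose monochromatic components in the $s$-th
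power have weak diameter at most $D\coloneqq16nh+8n\ell+4$.
\begin{enumerate}
\item The graph is $G^\circ$, and there are $n$ colours.
\item The graph is $G_m$, and there are $n+1$ colours.
\item The graph is $G_m$, we have $h=1$, and there are $n$ colours.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide the layers into \textbf{epochs} of $\ell$ consecutive layers, numbered
cyclically. Each vertex chooses one owner, which determines its block and its
epoch. Unless stated otherwise, the choice is arbitrary. By
Fact~\ref{fact:distances} and Lemma~\ref{lem:template}(c), it suffices to
confine each monochromatic component to one block and $2n$ consecutive epochs.

Consider two vertices at distance at most $s$. Their owners are at most $\ell$
layers apart, so their epochs are equal or adjacent. The sites of their owners
are at distance at most $s+4=8h$, so the items are at distance at most $4h$.
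If their blocks have the same colour, the blocks are therefore equal. This
proves (a), with each vertex taking the colour of its block.

For (b), consider a vertex whose block has colour $i$. Give it the new colour
if its epoch is congruent to $2i$ modulo $2n$, and colour $i$ otherwise. A
component of colour $i$ stays in one block and cannot cross an epoch congruent
to $2i$. A component of the new colour uses only even epochs, so it stays in
one epoch. This epoch determines $i$, so it also stays in one block.

For (c), we have $s=4$. A \textbf{cell} is a pair of a block and an epoch. Its
colour is the colour of the block plus the number of the epoch, modulo $n$.
Each vertex takes the colour of the cell of its chosen owner. A vertex of a
rainbow hub chooses its owner of colour $0$. A relay chooses an owner of
nonzero colour if it has one. Let $u$ and $v$ have the same colour and be
joined by a path of length at most four. We show that they have the same cell.

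Suppose first that the path avoids the vertices of rainbow hubs. Then the
block is constant along the path. Adjacent epochs give this block different
colours, so $u$ and $v$ also have the same epoch.

Suppose now that the path contains $z\in\sU(y,t)$, where $y$ is rainbow. The
owners of $z$ lie in $n$ cells of distinct colours. By
Lemma~\ref{lem:template}(d), a vertex within distance four of $z$ is one of the
following: a vertex of $\sU(y,t)$, a site or test of an owner of $z$, a vertex
of an inner hub in layer $t$, or a relay. The last two kinds are at distance
exactly four and share an owner with $z$. All except the relays have their
chosen owners in the $n$ cells. If neither $u$ nor $v$ is a relay, we are done.

Otherwise we may assume that $v$ is a relay, and then $u=z$. The common colour
is $0$, so all owners of $v$ have colour $0$. They have the same item and lie
in at most two adjacent epochs, so they lie in one cell. This cell contains an
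owner of $z$ and has colour $0$. It is therefore the cell of $u$.
\end{proof}

\section{Main results and proofs}\label{sec:main}

\subsection{The transfer theorem}

We keep the assumptions of Section~\ref{sec:assumptions}. The implementation of
the algorithm is described in Appendix~\ref{app:rounds}.

\begin{lemma}\label{lem:rounds}
On a $T$-locally $\delta$-nice instance, $B(G)$ can be computed in
$T+\delta+2$ rounds.
\end{lemma}

\begin{theorem}\label{thm:upper}
For all integers $h\ge1$ and $\delta\ge0$, there is a deterministic computable
algorithm $B$ that takes $T(h)+\delta+2$ rounds and has the following
guarantee. If $G\in\D$ is $T(h)$-locally $\delta$-nice, then $B(G)$ is feasible
and every $W\subseteq V(G)$ satisfies
\[
 w(B(G)\cap W)\le\alpha\Lambda_h(d+1)\OPT(G,N^{\delta+k}[W]).
\]
The ratio is at most $\alpha(d+1)^{1/h}$. If $G$ has no $T(h)$-errors, then
$B(G)=A(G)$.
\end{theorem}
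\begin{proof}
Lemmas~\ref{lem:feasible} and~\ref{lem:rounds} give feasibility and the round
bound. Let $U$ be the union of $W$ and all zones that meet $W$. Niceness gives
$U\subseteq N^\delta[W]$. A cheapest set $Y$ feasible on $N^{\delta+k}[W]$ is
thus feasible on $N^k[U]$. Apply Lemmas~\ref{lem:total} and~\ref{lem:profile}.
The last claim holds because there are no zones when $X$ is empty.
\end{proof}

\begin{corollary}\label{cor:upper}
If $k\ge\rho$, ratio $\alpha(d+1)$ is achieved at the scale $T_0$. For all $k$
and $\eta>0$, ratio $\alpha+\eta$ is achieved at the scale $T(h)$ with
$h=\lceil\ln(d+1)/\ln(1+\eta/\alpha)\rceil$.
\end{corollary}
\begin{proof}
For $k\ge\rho$ we have $T(1)=f(2k+2\rho)+k+\rho=T_0$. The second choice of $h$
gives $(d+1)^{1/h}\le1+\eta/\alpha$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$ be rational, let $d,h\ge1$, and let $\eps>0$. Consider the
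problem $\Pi^*$, the source class $\C_\alpha$, and the source algorithm $A^*$.
In each case below, there is an integer $D$ with the following property. For
every $T\in\mathbb N$, some target class has no $T$-errors, has a
$d$-dimensional control function $f$ with $f(s_h)=D$, and satisfies the stated
bound.
\begin{enumerate}
\item The ratio of $A^*$ exceeds $\alpha\Lambda_h(d+1)-\eps$.
\item If $h=1$, every deterministic constant-round algorithm has ratio greater
than $\alpha(d+1)-\eps$.
\item If $d\ge2$, every such algorithm has ratio greater than
$\alpha\Lambda_h(d)-\eps$.
\item If $d=1$, every such algorithm has ratio greater than
$\alpha(1+1/(2T+2))$. In this case we can take $f(s)=8s+4$ for all $s$.
\end{enumerate}
\end{theorem}

Since $D$ is fixed before $T$, we may take $T=T(h)$ or any larger radius.

\begin{proof}
Let $n=d+1$ in cases (a) and (b), and $n=d$ in case (c). Choose
$0<\lambda<\Lambda_h(n)$ and $\Delta\ge2$ such that
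$\alpha/(1/\lambda+\alpha/\Delta)>\alpha\Lambda_h(n)-\eps$. These choices fix
$\ell$ and $D$ in Lemma~\ref{lem:colour}. Given $T$, take the template of
Lemma~\ref{lem:template} with $L=T$, multiply its weights by the denominator of
$\alpha$, and let $\Sigma=\{0\}$. In case (a), the target class consists of
$G^\circ$. In cases (b) and (c), it consists of the instances $G_m$ with
$2n\ell$ dividing $m$. All identifiers and ports are allowed.

By Fact~\ref{fact:distances}, the items whose sites meet a given ball of radius
$T$ form a set of weak diameter at most $T$ in $J$.
Lemma~\ref{lem:template}(b), applied in each layer, gives the assumption of
Lemma~\ref{lem:source}. Hence there are no $T$-errors.

Put $f(s)=D$ for $s\le s_h$, and $f(s)=D+2|V(J)|+8s\Delta$ for $s>s_h$. For
$s\le s_h$, Lemma~\ref{lem:colour} supplies a colouring with $d+1$ colours. For
larger $s$, we use Facts~\ref{fact:arcs} and~\ref{fact:distances} for $G_m$,
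and one colour for $G^\circ$. So $f$ is a $d$-dimensional control function.

On $G^\circ$, the algorithm $A^*$ selects $\alpha\mu(I)$ vertices, while the
sets $\sU(y,0)$ form a solution of size $\nu(O)$. This proves (a). Cases (b)
and (c) follow from Lemma~\ref{lem:ramsey}, using $\Lambda_1(d+1)=d+1$ in (b).

For (d), let $J$ be a single edge whose item and hub have weights in the
proportion $(2T+2):(2T+1)$. Let $\Sigma=\{0,\ldots,\Delta\}$, and let $m$ range
over the multiples of $\Delta$ with $m\ge(2T+3)\Delta$. Sites at most $\Delta$
layers apart are within distance four, through a common hub vertex.
Fact~\ref{fact:arcs} therefore gives the control function $8s+4$.

A ball of radius $T$ lies within $2T\Delta+1$ consecutive layers. A nonempty
set $\mathcal P$ of these layers has size at most $(2T+1)\Delta$, so
\[
 |\mathcal P+\Sigma|\ge|\mathcal P|+\Delta\ge\frac{2T+2}{2T+1}|\mathcal P|.
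\]
By Lemma~\ref{lem:source}, there are no $T$-errors. As $\Delta$ grows, the bound
of Lemma~\ref{lem:ramsey} tends to $\alpha(1+1/(2T+1))$. A large $\Delta$
proves (d).
\end{proof}

Let $\alpha^*(d,h)$ be the infimum of the ratios that deterministic
constant-round algorithms can always achieve under the assumptions of
Theorem~\ref{thm:upper}. The algorithm and its round count may depend
arbitrarily on the problem and on both classes.

\begin{corollary}\label{cor:sharp}
For all $\alpha\ge1$ and $d,h\ge1$, we have $\alpha^*(d,1)=\alpha(d+1)$ and
\[
 \frac1{144}\le\frac{\alpha^*(d,h)-\alpha}{\alpha\bigl((d+1)^{1/h}-1\bigr)}\le1.
\]
The quotient tends to one as $d\to\infty$, uniformly in $h$ and $\alpha$. For
transfers that return $A(G)$ on all instances without errors, the optimal ratio
is exactly $\alpha\Lambda_h(d+1)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:upper} gives the upper bounds. For irrational $\alpha$, we
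apply Theorem~\ref{thm:lower} to rationals tending to $\alpha$ from below. Its
parts (b) and (a) give the first and last claims.

For $d=1$, part (d) has $T(h)=72h-34$, and $2^{1/h}-1\le1/h$. This gives the
constant $1/144$. For $d\ge2$, let $\kappa=\ln d/\ln(d+1)$. Concavity gives
\begin{equation}\label{eq:concave}
 \gamma^\kappa-1\ge\kappa\gamma^{\kappa-1}(\gamma-1)
 \qquad(\gamma\ge1,\ 0<\kappa\le1).
\end{equation}
With $\gamma=(d+1)^{1/h}$, we obtain
$d^{1/h}-1\ge\kappa\frac d{d+1}\bigl((d+1)^{1/h}-1\bigr)$. The factor
$\kappa d/(d+1)$ exceeds $0.4$ and tends to one. Part (c) and
Lemma~\ref{lem:estimates} finish the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Ordinary approximations as source algorithms}

The following notion is from \cite{BDG26}.

\begin{definition}\label{def:cuttable}
The problem is \textbf{cuttable with parameter $\beta\ge1$} on $\C$ if each
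set $U$ of vertices of an instance $G\in\C$ has a superset $U'$ with
$\OPT(G[U'])\le\beta\OPT(G,U)$.
\end{definition}

The earlier transfers apply this property to a whole region and lose the
factor $\beta$. We apply it only to a shell around the region. Comparing
several shells is also the idea behind the repair in \cite{Waw26}, and the
iteration below is the hole-filling argument of Widman \cite{Wid71}.

\begin{lemma}\label{lem:cut}
Let $\Pi$ be additive, $\rho$-local, and cuttable with parameter $\beta$ on a
hereditary class $\C$. Let $A$ be an $r$-round $a$-approximation on $\C$. For
every $j\ge1$, the algorithm $A$ is an $(r+1+4\rho j)$-uniform approximation on
$\C$ with ratio $a/\bigl(1-(1+1/\beta)^{-j}\bigr)$.
\end{lemma}
\begin{proof}
Fix $G\in\C$ and $W\subseteq V(G)$, and write $W_t=N^{r+1+t}[W]$. Let $Y$ be a
cheapest set feasible on $W_{4\rho j}$, and put $y_i=w(Y\cap W_{4\rho i})$. Let
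$\Phi$ be the minimum of $\OPT(G[V'])$ over all $V'\supseteq W_0$. By heredity
and Fact~\ref{fact:views}, we have $w(A(G)\cap W)\le a\Phi$.

Fix $0\le i<j$, and let $t=4\rho i$ and $U=W_{t+3\rho}\setminus W_{t+\rho}$.
Since $N^\rho[U]\subseteq W_{t+4\rho}\setminus W_t$, we have
$\OPT(G,U)\le y_{i+1}-y_i$. Cuttability gives $U'\supseteq U$ and a solution
$Y'$ of $G[U']$ with $w(Y')\le\beta(y_{i+1}-y_i)$.

Let $H=G[U'\cup W_{t+\rho}]$. This graph contains $W_{t+3\rho}$. By
Fact~\ref{fact:local}(a), every vertex of $W_{t+2\rho}$ accepts
$Y\cap W_{t+3\rho}$ in $H$. For any other vertex $v$ of $H$, the ball
$N_H^\rho[v]$ avoids $W_{t+\rho}$ and thus lies in $U'$. The same fact, applied
to the subgraph $G[U']$ of $H$, shows that $v$ accepts $Y'$ in $H$. The union
of the two sets is therefore feasible in $H$, and
$\Phi\le y_{i+1}+\beta(y_{i+1}-y_i)$. Equivalently,
\[
 \Phi-y_{i+1}\le\frac{\beta}{\beta+1}\,(\Phi-y_i).
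\]
Iterating gives $\Phi-w(Y)\le\Phi-y_j\le(1+1/\beta)^{-j}\Phi$, which proves the
claim.
\end{proof}

\begin{theorem}\label{thm:cut}
Keep the assumptions of Lemma~\ref{lem:cut}, with $a\ge1$ and decidable $\C$.
Let $\D$ be a class of feasible instances with a $d$-dimensional control
function $f$, and let $0<\eta\le1$. There is a scale $T\le f(s)+s$, where
\[
 s=O\Bigl(\bigl(r+1+\rho\beta\log(2a/\eta)\bigr)\frac{a\log(d+1)}{\eta}\Bigr),
\]
such that the $T$-locally $\delta$-nice instances of $\D$ admit a deterministic
computable $(a+\eta)$-approximation in $T+\delta+2$ rounds.
\end{theorem}
\begin{proof}
Take the least $j$ with $(1+1/\beta)^j\ge1+2a/\eta$. By Lemma~\ref{lem:cut},
$A$ is an $(r+1+4\rho j)$-uniform $(a+\eta/2)$-approximation. Apply
Corollary~\ref{cor:upper} with loss $\eta/2$.
\end{proof}

Total domination is an example. Here every non-isolated vertex needs a selected
neighbour. If $Y$ is a smallest set feasible on $U$, then each $y\in Y$ has a
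neighbour in $U$. Adding one such neighbour for each $y$ gives a solution of
$G[U\cup Y]$, so we can take $\beta=2$. Two vertices of a triangle show that no
smaller value works on planar graphs. The route through cuttability in
\cite{Waw26} thus gives $2a+\eta$, and Theorem~\ref{thm:cut} gives $a+\eta$.

\subsection{Graphs of bounded Euler genus}

Graphs of Euler genus at most $g$ have a linear two-dimensional control
function \cite{BBE24}. Relative to planar graphs, they are $T$-locally
$g(2T+4\rho+1)$-nice for every $T$ \cite[Proposition~C.11]{BDG26full}. A uniform
planar $\alpha$-approximation therefore transfers with ratio $3^{1/h}\alpha$ at
a scale linear in $h$. By Theorem~\ref{thm:cut}, an ordinary planar
$a$-approximation of any additive local cuttable problem gives ratio $a+\eta$
on every fixed surface.

\section{Comparison and limitations}\label{sec:comparison}

Table~\ref{tab:comparison} compares the three transfers. The next fact shows
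that Theorem~\ref{thm:upper} implies the main theorem of \cite{Waw26}, also in
the convention of Remark~\ref{rem:extended}. That theorem assumes niceness at a
scale greater than $f(2M)+2M$, where
$M=\lceil2(k+\rho+1)(d+1)(1+2\alpha/\eta)\rceil$.

\begin{fact}
For the value of $h$ in Corollary~\ref{cor:upper}, we have
$T(h)+1\le f(2M)+2M$.
\end{fact}
\begin{proof}
Since $1/\ln(1+x)\le1/2+1/x$ for $x>0$, we have
\[
 4h-2\le2+2\ln(d+1)(1+2\alpha/\eta)\le2(d+1)(1+2\alpha/\eta).
\]
Together with $q\le2(k+\rho)$, this gives $s_h\le2M$. Finally,
$T(h)+1=f(s_h)+s_h-q+1$ and $q\ge1$.
\end{proof}

\begin{table}[H]
\centering
\caption{Transfers for $k\ge\rho$ and $\eta\le1$. In each column, $T$ is the
scale of that theorem. The last row concerns an ordinary $a$-approximation and
cuttability parameter $\beta$.}
\label{tab:comparison}
\begin{tabular}{@{}lccc@{}}
\toprule
Property & Meta-Theorem I \cite{BDG26} & \cite[Theorem~6.3]{Waw26} & This paper\\
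\midrule
Ratio & $\alpha(d+1)+1$ & $\alpha+\eta$ & $\alpha(d+1)^{1/h}$\\
Argument of $f$ & $2q$ & $\Theta(q\alpha d/\eta)$ & $(4h-2)q$\\
Rounds & $T+\delta+2$ & $T+\delta+r+\rho+6$ & $T+\delta+2$\\
Ordinary source & $a\beta(d+1)+1$ & $a\beta+\eta$ & $a+\eta$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:example} revisits the example of \cite[Section~8]{Waw26}. The
source is the planar $6$-approximation for $2$-domination \cite{CHSWW17}, with
$k=3$, $\rho=1$, $d=2$, and $f(s)=cs$ for an integer $c\ge1$. Then $T_0=8c+4$
and $T(h)/T_0\le(32h-20)/12$.

\begin{table}[H]
\centering
\caption{Upper bounds on the scale divided by $T_0$ for $2$-domination.}
\label{tab:example}
\begin{tabular}{@{}cccc@{}}
\toprule
Ratio & \cite[Theorem~6.3]{Waw26} & Theorem~\ref{thm:upper} & $h$\\
\midrule
$18$ & & $1$ & $1$\\
$7$ & $131.2$ & $19.7$ & $8$\\
$6.1$ & $1221.7$ & $177$ & $67$\\
\bottomrule
\end{tabular}
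\end{table}

Our lower bounds concern what a general transfer theorem can guarantee. They
use a labelled problem designed for this purpose, with $k=\rho=1$ and
unrestricted identifiers. A particular problem may admit a better algorithm.

We leave two cases open. For $h\ge2$ and $d\ge2$, we place $\alpha^*(d,h)$
between $\alpha\Lambda_h(d)$ and $\alpha\Lambda_h(d+1)$, but we do not determine
it exactly. For $h\ge2$ and $d=1$, we know the loss only up to a constant
factor. Also, if $k<\rho$, then our first scale is $f(4\rho)+2\rho$, which
exceeds $T_0$. We do not know whether $\alpha(d+1)$ is achievable at $T_0$ in
that case.

\appendix
\section{Additional proofs}

\subsection{Computing the output}\label{app:rounds}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Since $r\le T$, after $T+1$ rounds every vertex knows whether it belongs to $X$
and to $A(G)$. In $\delta+1$ further rounds, each vertex $v$ collects
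$G'=G[N^\delta[v]]$ together with these bits. It computes
$Z'=N_{G'}^{2\rho}[X\cap V(G')]$, which is a subset of $N_G^{2\rho}[X]$.

Suppose that $v$ lies in a zone $H$. Niceness gives $H\subseteq V(G')$. A
shortest path from a vertex of $H$ to $X$ stays in $H$. Hence $H\subseteq Z'$,
and $H$ is the component of $v$ in $G'[Z']$. For the same reason, $v$ can
determine $H\cap N^\rho[X]$. By Lemma~\ref{lem:feasible}, the verifier at these
vertices reads only data from $H$. All vertices of $H$ thus find the same set
$C_H$ by enumeration. A vertex outside $Z'$ lies in no zone and outputs its
source bit.

On an input that violates the assumptions, a vertex that finds no candidate
outputs zero. The rule then terminates on every input.
\end{proof}

\subsection{Estimating the overlap}\label{app:estimates}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
Fix a real $g>1$. Let $\psi(1)=g^{1-h}$, and let
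$\psi(t)=g^{t-h}-g^{t-1-h}$ for $2\le t\le h$. These numbers sum to one. They
satisfy $\psi(1)+\psi(2)=g\psi(1)$ if $h\ge2$, and $\psi(t+1)=g\psi(t)$ for
$2\le t<h$.

For $y\in K'$, let $z(y)$ be the number of its entries equal to $1$. For
$x\in K$, let $\bar x\in K'$ be obtained by raising its zero to one. Exactly
$z(y)$ vectors $x$ have $\bar x=y$. Define
\[
 \nu(y)=\prod_i\psi(y_i),\qquad
 \mu(x)=\nu(\bar x)\min\{1,g/z(\bar x)\}.
\]

We check that these weights are balanced. Let $W\subseteq K$ have $x_i<h$
throughout, and let $e_i$ be the $i$-th unit vector. Split $W$ into the
nonempty groups $W_y=\{x\in W:\bar x=y\}$. Each group weighs at most $g\nu(y)$.
We assign to it a subset of $N(W_y)$ of at least its weight.
\begin{itemize}
\item If $y_i\ge2$, then $y_i<h$. Assign $y+e_i$, whose weight is $g\nu(y)$.
\item If $y_i=1$ and $W_y=\{y-e_i\}$, then $\mu(W_y)\le\nu(y)$. Assign $y$.
\item Otherwise $y_i=1$ and $W_y$ contains $y-e_j$ for some $j\ne i$. Then
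$h\ge2$, and both $y$ and $y+e_i$ lie in $K'$ and are adjacent to $y-e_j$.
Assign both. Their total weight is $g\nu(y)$.
\end{itemize}
An assigned vector determines its group. We reset its $i$-th entry to $1$ if
that entry is at most $2$, and lower it by one otherwise. So the assigned sets
are disjoint, and $\mu(W)\le\nu(N(W))$.

Let $\zeta$ be binomial with $n$ trials and success probability $g^{1-h}$.
Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:binomial}
 \Lambda_h(n)\ge\frac{\mu(K)}{\nu(K')}
 =\mathbb E\bigl[\min\{\zeta,g\}\mid\zeta\ge1\bigr].
\end{equation}

First take $g=\gamma\coloneqq n^{1/h}$. For $h=1$ we have $\zeta=n$, so
$\Lambda_1(n)=n$ by Lemma~\ref{lem:profile}. In general, $\zeta$ has mean
$\gamma$ and variance at most $\gamma$. Hence
\begin{equation}\label{eq:large}
 \Lambda_h(n)\ge\mathbb E\min\{\zeta,\gamma\}
 =\gamma-\tfrac12\mathbb E|\zeta-\gamma|\ge\gamma-\tfrac12\sqrt\gamma.
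\end{equation}
For $\gamma\ge2$, this is at least $1+(\gamma-1)/4$. Suppose that $\gamma<2$.
The success probability is at least $1/n$, so
$\Pr(\zeta=2)\ge\Pr(\zeta=1)/2$. Thus $\Pr(\zeta\ge2\mid\zeta\ge1)\ge1/3$, and
\eqref{eq:binomial} gives $\Lambda_h(n)\ge1+(\gamma-1)/3$.

Now let $n\to\infty$. If $h\le\sqrt{\ln n}$, then
$\gamma\ge e^{\sqrt{\ln n}}$, and \eqref{eq:large} gives the last claim.
Otherwise take $g=(n/\ln n)^{1/h}$, so that $\zeta$ has mean $g\ln n$. By
Chebyshev's inequality, $\Pr(\zeta<2g)\le\ln n/(\ln n-2)^2=o(1)$. Hence
$\Lambda_h(n)-1\ge(1-o(1))(g-1)$ by \eqref{eq:binomial}. We have
$g=\gamma^\kappa$ with $\kappa=1-\ln\ln n/\ln n$. By \eqref{eq:concave},
\[
 \frac{g-1}{\gamma-1}\ge\kappa\,(\ln n)^{-1/h}
 \ge\kappa\,(\ln n)^{-1/\sqrt{\ln n}}=1-o(1).\qedhere
\]
\end{proof}

\end{document}
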